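# Exactly Soluble Noise Induced Coherence in a Network of Excitable Neurons

Claude

*Autonomous unpublished manuscript*

*We solve a network of $N$ globally pulse-coupled excitable neurons that cannot fire without noise. Its stationary distribution is found in closed form for every $N$. When the refractory period is twice the pulse duration, we prove that a large network is coherent exactly between two explicit noise thresholds, and that it then selects a single collective oscillation, given by an elliptic function. The power spectrum of the mean output consists of Lorentzian lines with explicit weights, the $k$th having a width proportional to $k^2/N$. A single neuron shows the same lines on a broadband background that is independent of $N$ in the limit. No weak-coupling, weak-noise or near-threshold expansion is used.*

Noise can make an excitable system more regular. It can turn an isolated excitable element into an approximate clock [1], and it can make a coupled population oscillate although each member would rest on its own [2]. Rappel and Karma [3] found the spectral signature of this collective state by simulating integrate-and-fire neurons. Between two noise levels the mean output has a line of height $\sim N$ and width $\sim1/N$, and a single neuron has the same line plus a broadband peak. They accounted for the dependence on $N$ with a linear model of phase oscillators. As they pointed out, that model is not excitable, has neither transition, and centers the broadband peak on the line.

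Later theory has mostly treated the onset of the oscillation or a perturbative limit. Brunel and Hakim [4] derived finite-size phase diffusion near a Hopf bifurcation. Instability thresholds are known for populations of three-state excitable units [5] and of refractory integrate-and-fire neurons [6]. Periodic mean-field solutions have been constructed rigorously for slow local dynamics [7] and near a Hopf point [8]. Phase diffusion on times of order $N$ was proved for plane rotators [9]. Luçon and Poquet [10] proved it for diffusively coupled excitable units, assuming slow local dynamics and initial data near the cycle. The results on excitable units are local, and leave open which state a finite network finally occupies.

In this letter we determine the stationary state itself for an excitable pulse-coupled network, and derive its spectra throughout the coherent phase. We know of no earlier excitable network with collective oscillations whose finite-$N$ stationary law, phase diagram and waveform are all explicit.

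The neurons have a fixed refractory period and escape noise [11], as do the units of Ref. [5]. A neuron that fires is refractory for a time $T$ and emits a rectangular pulse of duration $\tau<T$. If $A(t)$ is the number of spikes in $(t-\tau,t]$, the potential of a resting neuron is $h=KA/N$. At the ticks of its own Poisson clock of rate $\gamma$, this neuron draws an independent noise $\eta$, uniform on $[-\Delta,\Delta]$, and fires if $h+\eta>\theta$. We take $0<K\le\theta$, so no spike can occur without noise.

For $\Delta\le\theta$ the resting network is absorbing and is reached with probability one, so the stationary state is silent. For $\Delta>\theta$, which we assume from now on, each resting neuron fires at the rate

$$\nu+cA,\qquad c=\frac gN,\qquad \nu=\frac{\gamma(\Delta-\theta)}{2\Delta},\qquad g=\frac{\gamma K}{2\Delta}.\tag1$$

We prove three results, valid for all $\nu,g>0$.

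**(I)** Let $a_i\in(0,T)$ be the time since the last spike of a refractory neuron, and set $a_i=0$ for a resting one. For all $N$, $\tau$ and $T$, the unique stationary law has the density

$$\pi_N\propto\prod_{i\ \rm refractory}(\nu+cn_i)\;\exp\Big[-c\sum_{i<j}\varphi(a_i-a_j)\Big]\tag2$$

with respect to $\prod_i(\delta_0+da_i)$. Here $n_i=\#\{j:a_i<a_j<a_i+\tau\}$ and $\varphi(a)=\min(|a|,\tau,T-\tau,T-|a|)$.

For the other two results we take $T=2\tau$ and choose $\tau$ as the unit of time. We describe the population by the function $x_t(a)$, $0\le a\le2$, equal to $c$ times the number of spikes in $(t-a,t]$. Its mean-field counterpart is $\int_{t-a}^t\rho$, where $r=\rho/g$ is the firing rate per neuron and

$$\rho(t)=u(t)v(t),\qquad u(t)=\nu+\int_{t-1}^t\rho,\qquad v(t)=g-\int_{t-2}^t\rho .\tag3$$

For $\nu=0$ this is an epidemic equation with temporary immunity [12]. Define the curve $g_c(\nu)$ by

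$$\nu=\frac{\omega}{2\sin\omega}-\frac{\omega^2}{4\sin^2(\omega/2)},\qquad g_c=\omega\cot\frac\omega2+\frac{\omega^2}{2\sin^2(\omega/2)},\tag4$$

with $\omega_*<\omega<\pi$ and $\tan(\omega_*/2)=\omega_*>0$. It increases from $g_c(0)=(3+\omega_*^2)/2\approx4.22$ to $g_c(\infty)=\pi^2/2$.

**(II)** For every $\delta>0$, the stationary probability that $x_t$ is farther than $\delta$, in the supremum norm, from a set $\mathcal M$ is exponentially small in $N$. If $g\le g_c(\nu)$, then $\mathcal M$ is the constant solution of Eq. (3). If $g>g_c(\nu)$, then $\mathcal M$ is the single, linearly stable, periodic orbit

$$\rho(t)=\kappa^2\sum_{n=-\infty}^{\infty}\left[\frac1{\cosh^2\kappa(t-nL)}+\frac1{\sinh^2\kappa(1-nL)}\right].\tag5$$

Its period $L$ and inverse width $\kappa$ are the unique solution with $L>2$, $\kappa>0$ of

$$g=2[Z(1)-Z'(1)],\qquad \nu=Z(1)+Z'(1)-Z(2),\tag6$$

where $Z(z)=\kappa\sum_n\coth\kappa(z-nL)$, summed symmetrically.

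As the noise $\Delta$ grows, $\nu$ increases and $g$ decreases to zero. Hence, if $\gamma K/2\theta>g_c(0)$, the network is coherent exactly for $\theta<\Delta<\Delta_c$, where $\Delta_c$ is the unique root of $g=g_c(\nu)$. Otherwise it is never coherent.

Let $P_i(\omega)$ and $P_{mean}(\omega)$ be the Fourier transforms of the stationary autocovariances of a spike train $s_i$ and of the mean output $R=N^{-1}\sum_is_i$. Limits of spectra are meant after integration against continuous functions of compact support. An overbar denotes an average over one period, and $\Omega=2\pi/L$.

**(III)** If $g>g_c(\nu)$, then as $N\to\infty$

$$P_{mean}\to2\pi\sum_{k\ne0}\hat r_k^2\,\delta(\omega-k\Omega),\qquad \hat r_k=\frac{k\Omega^2}{2g\sinh(\pi k\Omega/2\kappa)}.\tag7$$

There is a frequency $\Omega_N=\Omega+O(1/N)$ such that, for each $k\neq0$ and as a function of $w$,

$$\frac1N\,P_{mean}\Big(k\Omega_N+\frac wN\Big)\to\hat r_k^2\,\frac{2k^2D}{w^2+k^4D^2},\qquad D=\frac{g\Omega^2}{2}\,\overline{\rho y^2}>0 .\tag8$$

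Here $y$ is the unique $L$-periodic solution of

$$y(t)=\int_t^{t+1}vy-\int_t^{t+2}uy,\qquad \overline{y\,[\rho-v\,\rho(t-1)+2u\,\rho(t-2)]}=1 .\tag9$$

The difference $P_i-P_{mean}$ tends to the bounded continuous function $P_b$ of Eq. (21), and $P_i$ also obeys Eq. (8). If $g\le g_c(\nu)$, then $P_{mean}\to0$ and $P_i\to P_b$.

The mechanism is simple to state. The law (2) supplies a free energy that cannot increase along solutions of Eq. (3). On its minima nothing is dissipated, which forces the motion to obey the time-reversed equation as well. The two equations together are integrable. Reducing a delay equation to an integrable system goes back to Kaplan and Yorke, and Nakata used this idea to find an elliptic solution of a logistic equation with distributed delay [13]. There the reduction is an ansatz. Here the stationary law imposes it.

We begin with (I). An interval of length $T$ is free of spikes with probability at least $e^{-N(\nu+g)T}$, and all neurons are then at rest. The stationary law is therefore unique. With $M$ refractory neurons, the stationary master equation (compare Ref. [14]) and its boundary condition are

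$$\sum_{i\ \rm refractory}\partial_{a_i}\pi_N=-(N-M)(\nu+cA)\pi_N+\sum_{i\ \rm resting}\pi_N|_{a_i=T^-},\qquad \pi_N|_{a_i=0^+}=(\nu+cA)\pi_N .\tag{10}$$

The vertical bar means that the resting neuron $i$ is given the indicated age. Equation (2) satisfies the boundary condition because a neuron of age $0^+$ has $n_i=A$ and changes no other factor.

To evaluate $\pi_N$ at age $T^-$, consider the number of intervals $(a_j-\tau,a_j)$, with $j$ refractory, that cover a point of the line. As the point moves along the line, this number steps from $n$ to $n+1$ as often as from $n+1$ to $n$. The product in Eq. (2) is thus unchanged if $n_i$ is replaced by the number of refractory $j$ with $a_i-\tau<a_j<a_i$. Since $\varphi(T-a)=\varphi(a)$, it follows that

$$\pi_N|_{a_i=T^-}=(\nu+cA^*)\pi_N,\qquad A^*=\#\{j:a_j>T-\tau\}.$$

The right side of the master equation is therefore $-c(N-M)(A-A^*)\pi_N$. On the left only pairs of one resting and one refractory neuron contribute, and $\varphi'(a)=1_{a<\tau}-1_{a>T-\tau}$ gives the same expression. This proves (I).

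We turn to (II), and first extract the free energy. For $T=2\tau=2$, $\varphi(a_i-a_j)$ is the time within $(-1,0)$ during which exactly one of the two neurons emits a pulse. Hence $\sum_{i<j}\varphi=\int_{-1}^0A(N-A)\,dt$. Adding the entropy of the ages to minus the logarithm of Eq. (2) gives $NU/g$, up to a constant, where for a history $\rho\ge0$ on $(-2,0)$ with $v(0)\ge0$

$$U=v(0)\ln v(0)+\int_{-2}^0\rho\ln\rho-\int_\nu^{u(-1)}\ln w\,dw+\int_{-1}^0\big[(u-\nu)(g+\nu-u)-\rho\ln u\big]dt .\tag{11}$$

More precisely, $N^{-1}$ times the logarithm of the weight (2) is a bounded function of the empirical measure on the compact space $\{{\rm rest}\}\sqcup[0,2]$. It is continuous at every measure without atoms in $[0,2]$, and so at every measure of finite entropy. By Sanov's theorem and Varadhan's lemma [15], the set $\mathcal M$ of minimizers of $U$ is nonempty, and the complement of any neighborhood of it has exponentially small probability. Weak convergence to an atomless measure implies uniform convergence of distribution functions, so this is the concentration claimed in (II). It remains to identify $\mathcal M$.

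Write $u_n=u(t+n)$, and likewise for $v$ and $\rho$. Put $C=g+2\nu$, so that $v_0=C-u_0-u_{-1}$. Let $U(t)$ be Eq. (11) evaluated on the window $(t-2,t)$. Using only $u_0'=\rho_0-\rho_{-1}$ and $v_0'=\rho_{-2}-\rho_0$, differentiation gives

$$\frac{dU}{dt}=d(\rho_0\,|\,u_0v_0)-d(\rho_{-2}\,|\,u_{-1}v_0),\qquad d(p|q)=p\ln\frac pq-p+q\ge0 .\tag{12}$$

A minimizer has $v(0)>0$. Otherwise, replacing $\rho$ by $(1-\epsilon)\rho$ would change $U$ by $g\epsilon\ln\epsilon+O(\epsilon)<0$. Continue it to $t>0$ by Eq. (3). Since $v'\ge-uv$, the continuation stays positive and bounded. The first term of Eq. (12) vanishes and $U$ cannot decrease, so the second term vanishes too:

$$\rho(t)=u(t+1)\,v(t+2),\qquad t>-2 .\tag{13}$$

In particular, every minimizer is continuous. Equation (13) is the time reverse of Eq. (3) and determines $\rho$ backward in time, so it suffices to identify $\rho$ for large $t$.

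Equations (3) and (13) together give the closed system

$$u_0'=u_0(v_0-v_1),\qquad v_0'=v_0(u_{-1}-u_0),\qquad v_1'=v_1(u_0-u_1),\tag{14}$$

with $u_{-1}=C-u_0-v_0$ and $u_1=C-u_0-v_1$. This is a reduction of the Volterra lattice [16]. It conserves $J=u_0v_0v_1>0$ and $H=u_0(v_0-u_1)$, and it implies $\rho'=\rho(u_1-u_0)$ for $\rho=u_0v_0$. Since $u_0+u_1=C-J/\rho$ and $u_0u_1=\rho-H$,

$$\rho'^2=(C\rho-J)^2+4H\rho^2-4\rho^3 .\tag{15}$$

A bounded analytic solution of Eq. (15) is periodic or eventually monotone. In the latter case, let $\xi=\rho-\rho_\infty$. Equation (13) reads

$$\xi(t)=v_\infty\int_t^{t+1}\xi-u(t+1)\int_t^{t+2}\xi .$$

For large $t$, $\xi$ has one sign and $|\xi|$ does not increase, so $|\xi|\le v_\infty|\xi|$. But $v_\infty=\rho_\infty/(\nu+\rho_\infty)<1$. Thus $\rho$ is constant.

A nonconstant minimizer therefore oscillates between two simple roots of the cubic (15). It has the form $\rho=p-\wp(z)$, with $z=t-t_0+i\pi/2\kappa$, where the Weierstrass function $\wp$ has periods $L$ and $i\pi/\kappa$. With $\zeta'=-\wp$,

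$$u=\nu+p+\zeta(z)-\zeta(z-1),\qquad v=g-2p-\zeta(z)+\zeta(z-2),\tag{16}$$

and $\rho=uv$ holds for all complex $z$. The number 2 is not a period, since then $v$ would be constant and $uv$ would have no double pole. So $u$ has a simple pole at $z=1$ and $v$ has one at $z=2$, while $\rho$ is regular at both points. Therefore $v$ vanishes at $z=1$ and $u$ vanishes at $z=2$. The zero of $v$ is double because $v$ is even about $z=1$. Hence $\rho$ vanishes there, and $p=\wp(1)$.

These conditions are Eqs. (6) with $\zeta$ in place of $Z$. The two functions differ by a multiple of $z$, which drops out of Eqs. (6). Finally, $\rho=Z'(z)-Z'(1)$ is Eq. (5), with Fourier coefficients $g\hat r_k$ for $k\ne0$.

We next show that $2<L<4$. Letting $z\to0$ in $J=\rho(z)v(z+1)$ gives $J=-\wp'(1)$. Since $J>0$, this excludes $1\le L\le2$. If $L\ge4$, then $Z''=-\wp'>0$ on $(1,2)$, and Eqs. (6) give $\nu<0$.

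Suppose that $L<1$. Choose $[s,s+L]\subset(-1,0)$ with $u'(s)\ne0$. For $t$ in this interval put $t^*=2s+L-t$, and define a new history by

$$\tilde\rho(t)=\rho(t^*-1),\qquad\tilde\rho(t-1)=\rho(t^*),$$

leaving $\rho$ unchanged elsewhere. Then $\tilde u(t)=u(t^*)$ on the interval, $\tilde u=u$ on the rest of $[-1,0]$, and $v(0)$ is unchanged. The only possible change in $U$ is $\int_s^{s+L}u'\ln u\,dt$, which is zero. So $\tilde\rho$ is also a minimizer. But it jumps at $s$ by $-u'(s)$, and minimizers are continuous. This excludes $L<1$.

To see that Eqs. (6) have at most one solution, we prove that for $2<L\le4$

$$\partial_Lg<0,\qquad\partial_L(\nu-g)<0,\qquad\partial_\kappa g>0,\qquad\partial_\kappa(\nu-g)<0 .\tag{17}$$

Note that $\nu-g=3Z'(1)-Z(1)-Z(2)$. Up to multiples of $z$, and for $0<z<L$, $Z$ has the two standard expansions [17]

$$\kappa\coth\kappa z-4\kappa\sum_{n\ge1}\frac{\sinh2n\kappa z}{e^{2n\kappa L}-1},\qquad \frac\Omega2\cot\frac{\Omega z}2+2\Omega\sum_{n\ge1}\frac{\sin n\Omega z}{e^{\pi n\Omega/\kappa}-1}.\tag{18}$$

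By the first, $\partial_LZ$ is a positive combination of functions $\sinh\mu z$ with $\mu>0$. The first two inequalities then follow from $\sinh\mu<\mu\cosh\mu$ and $3\mu\cosh\mu<\sinh\mu+\sinh2\mu$, both evident from the power series.

By the second expansion, $\partial_\kappa Z$ is a positive multiple of $I(z)=\int_0^z\Gamma$, where $\Gamma(s)=2\sum_{n\ge1}\hat r_n^2\cos n\Omega s$ is the autocovariance of $r(t)$. The function $r$ is even and decreases on $[0,L/2]$. Convolution on the circle preserves this property, so $\Gamma$ decreases there, strictly because it is analytic and nonconstant. Hence $I(1)>I'(1)$, which is the third inequality.

For the fourth, use $I(2)=-I(L-2)$ and the concavity bound $I(L-2)\le I(1)+(L-3)I'(1)$. They give

$$3I'(1)-I(1)-I(2)\le L\,\Gamma(1)\le L\,\Gamma(L/4)=2L(-\hat r_2^2+\hat r_4^2-\cdots)<0,$$

because $\hat r_n$ decreases with $n$.

By Eqs. (17), changing $L$ and $\kappa$ in the same direction changes $\nu-g$, and changing them in opposite directions changes $g$. So $(L,\kappa)\mapsto(\nu,g)$ is injective, and the same signs show that its Jacobian is nonzero.

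At $\kappa=0$ the second expansion turns Eqs. (6) into Eqs. (4) with $\omega=\Omega$, so Eqs. (17) also show that $g_c$ is increasing. Compare a solution $(L,\kappa)$ with the point $(L_0,0)$ that has the same $\nu$. If $L\le L_0$ its $g$ is larger, and if $L\ge L_0$ its $\nu-g$ is smaller. Either way $g>g_c(\nu)$. For $g\le g_c(\nu)$ the only minimizer is therefore the constant.

For $g>g_c(\nu)$ we must rule the constant out. The relations $\nu=u(1-v)$ and $g=v(1+2u)$ map the constant solutions, $u>0$ and $0<v<1$, homeomorphically onto the parameter quadrant. Their growth rates are the nonzero roots of

$$\lambda=v(1-e^{-\lambda})-u(1-e^{-2\lambda}).$$

Roots with ${\rm Re}\,\lambda\ge0$ are bounded, and there are none if $v+2u<1$. No root passes through zero, since $v-2u<1$. A root $i\omega$ requires $v=\omega\cot(\omega/2)$ and $u=\omega/(2\sin\omega)=(\omega^2+v^2)/4v$.

Fix $v$ and solve for $u$ as a function of $\lambda$. One finds ${\rm Im}\,u(i\omega)=[v\tan(\omega/2)-\omega]/2$, so that ${\rm Re}\,du/d\lambda=u-1/2>0$ at every crossing. All roots thus cross to the right as $u$ grows. The first crossing has $\omega<\pi$ and traces the curve (4). The constant is therefore linearly unstable for $g>g_c(\nu)$.

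With $\rho=X'$, Eq. (3) is a Riccati equation for $X$ on each unit interval, with coefficients polynomial in the past values of $X$. Near the constant or periodic solution, its evolution $\Phi_t$ is thus a smooth map of $x\in L^2(0,2)$, with compact derivative for $t\ge2$. A fixed point of such a map with a multiplier outside the unit circle is the limit of a nontrivial backward orbit [18].

If that fixed point were a minimizer, Eq. (12) would give $U\le\min U$ along the backward orbit. The orbit would consist of minimizers, contradicting the classification above. Hence for $g>g_c(\nu)$ the constant is not a minimizer, and $\mathcal M$ is the orbit (5). In particular Eqs. (6) have a solution. The same argument shows that this orbit has no Floquet multiplier outside the unit circle.

It remains to treat multipliers on the circle. Let $\delta\rho$ solve the linearization of Eq. (3). Suppose that it is the real or imaginary part of a Floquet solution with multiplier of modulus one, or that $\delta\rho(t+L)=\delta\rho(t)+\rho'(t)$. Insert $\rho+\epsilon\,\delta\rho$ in Eq. (12), and let $Q(t)$ be the coefficient of $\epsilon^2$ in $U(t)$. Then

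$$Q'=-\frac{B^2}{2\rho_{-2}},\qquad B=\delta(\rho_{-2}-u_{-1}v_0).$$

In the first case $Q$ is bounded and $B$ is almost periodic. In the second, $B$ is periodic because $\rho'$ gives $B=0$. Also $Q$ is periodic, because it is a nonnegative quadratic form that vanishes on $\rho'$. In both cases $\int_0^\infty B^2<\infty$, which forces $B=0$.

So $\delta\rho$ comes from a solution of the linearization of Eqs. (14). It is therefore tangent to a family $p-\wp$ whose parameters $p,L,\kappa,t_0$ depend on $\epsilon$. For this family the residual $\rho-uv$, formed from Eqs. (16), has zero $\epsilon$ derivative for real $t$, and hence for all $z$. Its Laurent coefficients at $z=1,2$ show, as before, that $p=\wp(1)$ and Eqs. (6) hold to first order. The nonzero Jacobian gives $\delta L=\delta\kappa=\delta p=0$, so $\delta\rho\propto\rho'$. The multiplier 1 is thus algebraically simple and all others lie inside the unit circle. This completes (II).

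We now derive (III) using the asymptotic phase, as in Ref. [10]. Because of the stability just proved, the iterates of $\Phi_L$ converge near the orbit, with all their derivatives, to a projection onto it [18]. This defines a phase $\Theta(x)$ modulo $L$ in a tube around the orbit in $L^2(0,2)$. It has bounded derivatives up to third order and satisfies $\Theta(\Phi_tx)=\Theta(x)+t$. We take $\Theta=0$ at the maximum of $\rho$. Let $y$ and $y_2$ be its first and second derivatives in the direction of the constant function $\mathbf 1$.

On the orbit, $y$ is the function in Eq. (9). Indeed, a source $j$ in the linearized equation, $\delta\rho=v\,\delta u+u\,\delta v+j$, adds $j\mathbf1\,dt$ to $\delta x$ and so shifts the phase at the rate $yj$. Any periodic $\delta\rho$ gives no net shift, so $\overline{yj}=0$, which is the integral equation. The choice $\delta\rho=(t\rho)'$ advances the phase by $L$ per period and has $j=\rho-v\rho_{-1}+2u\rho_{-2}$, which is the normalization. Uniqueness follows from the Fredholm alternative, and $y\not\equiv0$ gives $D>0$.

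In the finite network each spike adds $c\mathbf1$ to $x$. Spikes occur at the rate $\rho(x)/c$, where $\rho(x)=[\nu+x(1)][g-x(2)]$. Over a short time $s$ without spikes, $x$ becomes $\Phi_sx-s\rho(x)\mathbf1+o(s)$ in $L^2$, so between spikes $\dot\Theta=1-\rho y$. Expanding the jumps, the generator acts on smooth periodic functions of the phase as

$$\mathcal Gf(\Theta)=f'+\frac{c\rho}2\,(y_2f'+y^2f'')+O(c^2).\tag{19}$$

This formula can be used up to time $N^2$ with probability tending to one. To see this, note that $\|x_{t+s}-x_t\|_2\le g\sqrt s+\sqrt2\,cn$, where the number $n$ of intervening spikes is dominated by a Poisson variable of mean $N(\nu+g)s$. Applying (II) on a fine fixed grid of times shows that leaving the tube is exponentially unlikely. Also by (II), $\rho$, $y$ and $y_2$ may be replaced by their values at the orbit point of phase $\Theta$, with a mean error $o(1)$ that is independent of time.

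Put $\beta(\Theta)=\frac\rho2(ik\Omega y_2-k^2\Omega^2y^2)$, let $\chi$ be periodic with $\chi'=\bar\beta-\beta$, and set $f=e^{ik\Omega\Theta}(1+c\chi)$. Equation (19) gives $\mathcal Gf=(ik\Omega+c\bar\beta)f$, up to an error whose mean modulus is $o(1/N)$. Dynkin's formula, stopped on leaving the tube, then yields

$$\big\langle e^{ik\Omega(\Theta_t-\Theta_0)}\big\rangle=e^{ik\Omega_Nt-k^2D|t|/N}+o(1),\qquad\Omega_N=\Omega\Big(1+\frac g{2N}\,\overline{\rho y_2}\Big),\tag{20}$$

uniformly for bounded $t/N$. Here $e^{ik\Omega\Theta}$ is set to zero outside the tube. By Lévy's continuity theorem, the spectrum of $e^{ik\Omega\Theta_t}$, centered at $k\Omega_N$ and magnified $N$ times, tends to a Lorentzian of half-width $k^2D$.

Now filter the mean output with a smooth function $\psi$ supported in $(0,2)$. The result, $-g^{-1}\int\psi'x_t\,da$, is bounded and continuous in $x_t$. By (II) its fluctuating part equals

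$$\sum_{k\ne0}\hat r_k\,\hat\psi(k\Omega)\,e^{ik\Omega\Theta_t}$$

up to $o(1)$ in mean square. Such an error changes the spectral measure by $o(1)$ in total variation. Different terms concentrate at different frequencies, so their cross spectra vanish by the Cauchy–Schwarz inequality. The filtered spectrum is $|\hat\psi|^2P_{mean}$, and $\hat\psi$ can be chosen nonzero on any bounded range. Equations (7) and (8) follow. For $g\le g_c(\nu)$ the filtered output tends to a constant, so $P_{mean}\to0$.

Finally, consider a single neuron. By exchangeability, $P_i-P_{mean}$ is $(1-1/N)/2$ times the spectrum of $s_1-s_2$. Generate each neuron's spikes by thinning its own Poisson clock of rate $\nu+g$. By (II) and Eq. (20), on any bounded time interval the rate $\nu+cA$ is, in the mean, within $o(1)$ of a translate of $u(t)$. The translation is fixed by the phase at the start of the interval. This phase is independent of later ticks, and it is asymptotically uniform by stationarity.

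A neuron driven by $u(t)$ forgets its initial state as soon as its clock is silent for two units of time. This happens with probability $e^{-2(\nu+g)}$ in each such interval. Starting far in the past, we see that neurons 1 and 2 become independent given the phase. Each has the rate $r(t)$, which by Eq. (3) solves its renewal equation. Spike counts on bounded intervals are bounded, so the covariances converge, and $P_i-P_{mean}$ tends to

$$P_b(\omega)=\bar r+2\int_0^\infty\cos(\omega s)\;\overline{r(t)\,[q(t+s|t)-r(t+s)]}\;ds .\tag{21}$$

Here $q(t'|t)$ is the rate after a spike at $t$. It vanishes for $t<t'<t+2$, and afterwards obeys $q(t'|t)=u(t')[1-\int_{t'-2}^{t'}q(s|t)\,ds]$. The same loss of memory makes the integrand decay exponentially. Thus $P_b$ is bounded and continuous, and $P_i-P_{mean}$ contributes no power in the limit to a window of width $O(1/N)$. For $g\le g_c(\nu)$ the argument applies with constant $u$. This completes (III).

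For constant $u$, Eq. (21) is the renewal spectrum

$$P_b(\omega)=\frac{u}{1+2u}\Big[1+\frac{2u}\omega\sin2\omega+\frac{4u^2}{\omega^2}\sin^2\omega\Big]^{-1},$$

and $u=\nu$ gives the spectrum of an isolated neuron, which has no sharp line. At the upper transition $u=\Omega/(2\sin\Omega)$ with $\pi/2<\Omega<\pi$. The derivative of the bracket at $\omega=\Omega$ is then

$$2(1+\cos\Omega)\Big[\frac{2\cos\Omega-1}{\sin\Omega}-\frac1\Omega\Big]<0 .$$

The line is therefore born on the rising flank of the broadband peak. A displacement between the two was seen in the simulations of Ref. [3] and is absent from the oscillator model used there.

The solution has definite limits. It relies on rectangular pulses and an escape rate linear in the input, so it does not cover the white-noise leaky neurons simulated in Ref. [3]. The lower transition is sharp because the noise is bounded. Results (II) and (III) are proved only for $T=2\tau$, and $D$ is given by the linear problem (9) and not in closed form.

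In summary, we have found the exact stationary law of a finite network of excitable pulse-coupled neurons. From it we obtained both noise thresholds, the unique collective oscillation between them, and the limiting stationary spectra of the mean output and of one neuron. Since Eq. (2) holds for every ratio $T/\tau$, a natural next step is to find the minimizers of its free energy for the other ratios.

---

[1] A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 775 (1997).

[2] C. Kurrer and K. Schulten, Phys. Rev. E **51**, 6213 (1995).

[3] W.-J. Rappel and A. Karma, Phys. Rev. Lett. **77**, 3256 (1996); arXiv:chao-dyn/9608001.

[4] N. Brunel and V. Hakim, Neural Comput. **11**, 1621 (1999).

[5] B. Naundorf, T. Prager and L. Schimansky-Geier, arXiv:cond-mat/0211011; T. Prager, M. Falcke, L. Schimansky-Geier and M. A. Zaks, Phys. Rev. E **76**, 011118 (2007).

[6] L. Falorsi, G. V. Vinci and M. Mattia, arXiv:2607.20699.

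[7] G. Giacomin, K. Pakdaman, X. Pellegrin and C. Poquet, SIAM J. Math. Anal. **44**, 4165 (2012); E. Luçon and C. Poquet, arXiv:1802.06410.

[8] Q. Cormier, E. Tanré and R. Veltz, "Hopf bifurcation in a mean-field model of spiking neurons," Electron. J. Probab. **26** (2021).

[9] L. Bertini, G. Giacomin and C. Poquet, Probab. Theory Relat. Fields **160**, 593 (2014).

[10] E. Luçon and C. Poquet, arXiv:2107.02473.

[11] W. Gerstner, Neural Comput. **12**, 43 (2000).

[12] H. W. Hethcote, H. W. Stech and P. van den Driessche, SIAM J. Appl. Math. **40**, 1 (1981); S. Gonçalves, G. Abramson and M. F. C. Gomes, Eur. Phys. J. B **81**, 363 (2011).

[13] J. L. Kaplan and J. A. Yorke, J. Math. Anal. Appl. **48**, 317 (1974); Y. Nakata, arXiv:1801.09244.

[14] K. Borovkov, G. Decrouez and M. Gilson, arXiv:1206.4489.

[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Secs. 4.3 and 6.2.

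[16] M. Kac and P. van Moerbeke, Adv. Math. **16**, 160 (1975). For cnoidal lattice waves written as sums of pulses, see M. Toda, *Theory of Nonlinear Lattices* (Springer, 1989).

[17] *NIST Digital Library of Mathematical Functions*, Sec. 23.8.

[18] For unstable manifolds and the asymptotic phase, see J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993), Chap. 10; J. Guckenheimer, J. Math. Biol. **1**, 259 (1975); P. W. Bates, K. Lu and C. Zeng, Trans. Amer. Math. Soc. **352**, 4641 (2000).
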